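\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the strong asymptotics of planar orthogonal
polynomials with a point charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Bertola, Lee and McLaughlin determined the strong asymptotics of the
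orthogonal polynomials for the weight $|z-a|^{2Nc}e^{-N|z|^2}$ as $n/N\to t$.
There are three regimes, according as $t$ is below, above or near
$t_c=a(a+2\sqrt c)$. We prove their three theorems, with the same or smaller
error terms, without a Riemann--Hilbert problem.

Below $t_c$ we identify the polynomials with orthogonal polynomials for a
positive weight on the nonnegative integers. Positivity determines the
coefficients of their differential equation through a contraction of an
interval, and one turning point estimate and the maximum principle complete the
proof. Above and near $t_c$ the results are read off from a pair of scalar
Cauchy integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $a>0$ and $c>0$. For real $N>0$, let $P_n=P_{n,N}$ be the monic polynomials
determined by
\begin{equation}\label{inner}
\langle P_n,P_k\rangle:=\int_\C P_n(z)\overline{P_k(z)}\,
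|z-a|^{2Nc}e^{-N|z|^2}\dd A(z)=h_n\delta_{nk}.
\end{equation}
They have real coefficients. They give the correlation functions of the random
normal matrix model with potential $|z|^2-2c\log|z-a|$. When $n/N\to t$, the
eigenvalues of that model fill a region whose topology changes at
\[
t_c:=a(a+2\sqrt c),\qquad\text{at the point}\qquad b_c:=a+\sqrt c .
\]

The behavior of $P_n$ in the whole plane was found in \cite{BBLM} by the
Deift--Zhou analysis of a $2\times2$ Riemann--Hilbert problem. The refinements in
\cite{BSY,KLY} follow the same route. The methods of \cite{HW,H} apply to general
potentials, but they describe $P_n$ only outside the eigenvalue region and close
to its boundary, and do not reach the zeros. Our purpose is to give a short proof
of the three asymptotic theorems of \cite{BBLM}, using none of the lemmas there.

As in \cite{BBLM}, $r\in\mathbb Z$ is fixed, $N=(n-r)/t$ and $n\to\infty$. We
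write $m:=Nc$, which need not be an integer. The letters $C$ and $\delta$ denote
positive constants independent of $N$.

\paragraph{The curve $\cB$ and the associated functions:}
The zeros of $P_n$ gather on a curve $\cB$, whose definition depends on the
regime.
\begin{itemize}
\item The {\bf pre-critical case}, $0<t<t_c$. On $p>a$ the function
$T(p):=(2p-a)\big(p-\frac c{p-a}\big)$ runs from $-\infty$ to $+\infty$, has
positive derivative wherever it is positive, and satisfies $T(b_c)=t_c$. So
$T(b)=t$ for a unique $b>a$, and $b<b_c$. Put
\[
\mu:=b-\frac c{b-a}\in(0,a),\qquad A:=b+\mu-a,\qquad B:=\frac{\mu b}a .
\]
Then
\begin{equation}\label{param}
t=\mu(2b-a),\quad c=(b-a)(b-\mu),\quad t+c=Ab,\quad A-B=(b-a)(1-\mu/a)>0 .
\end{equation}
With $\nu:=\sqrt{B(A-B)}$ and $\beta:=2B-A+2i\nu$, define
\[
R(z):=\sqrt{(z+A)^2-4Bz}=\sqrt{(z-\beta)(z-\bar\beta)},\qquad
y(z):=\frac{a(z-b)R(z)}{z(z-a)} .
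\]
The curve $\cB$ is the arc from $\beta$ to $\bar\beta$ that meets the negative
axis and on which $y^2{\rm d}z^2<0$ (Lemma \ref{lem-arc}). Its left side is the
$+$ side. We cut $R$ along $\cB$, with $R\sim z$ at infinity, and set
\[
X(z):=\frac{z+A+R(z)}2,\qquad \phi(z):=\int_\beta^z y,\qquad
V(z):=az-c\log(z-a)+(t+c)\log z .
\]
The path defining $\phi$ stays near $\cB$ and does not cross it. The
$g$-function is given by $2tg'=V'-y$ and $g(z)=\log z+o(1)$ at infinity.

\item The {\bf post-critical case}, $t>t_c$. Put
\[
\Phi(z):=(t+c)\log z-c\log(z-a)-az,\qquad
\Phi'(z)=-\frac{a(z-\beta)(z-b)}{z(z-a)},
\]
where now $\beta<b$ are the roots of $az^2-(a^2+t)z+a(t+c)$. The curve $\cB$ is
the Jordan curve through $\beta$, around $0$ and $a$, on which $\Re\Phi$ is
constant (Lemma \ref{lem-loop}). We also use
\[
E(z):=z^n\Big(\frac z{z-a}\Big)^{m},\qquad W(z):=E(z)e^{-Naz}=z^re^{N\Phi(z)},
\qquad \gamma_1:=\sqrt{\frac{\beta(\beta-a)}{a(b-\beta)}} .
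\]
The functions $E$ and $W$ are holomorphic and zero-free on $\C\setminus[0,a]$.

\item The {\bf critical case}, $t-t_c=\cO(N^{-2/3})$. Here $\Phi,E,W$ are as
above, and $\cB$ is the curve just described for $t=t_c$, when $\beta=b=b_c$. The
scales are
\[
\epsilon:=\Big(\frac{b_c\sqrt c}{aN}\Big)^{1/3},\qquad
s:=\frac{N\epsilon\,(t-t_c)}{b_c}.
\]
\end{itemize}

\paragraph{Statement of results:}

\begin{theorem}[Pre-critical]\label{thm-pre}
Fix $0<t<t_c$.
\begin{itemize}
\item[(a)] Uniformly on compact subsets of $\widehat\C\setminus\cB$,
\[
P_n(z)=\Psi(z)\big(1+\cO(N^{-1})\big),\qquad \Psi:=\sqrt{X'}\,X^re^{Ntg}.
\]
\item[(b)] Uniformly near each point of $\cB\setminus\{\beta,\bar\beta\}$, on the
$\pm$ side of $\cB$ and up to $\cB$,
\[
P_n(z)=\sqrt{X'}\,e^{Ntg}\left(X^r\pm e^{N\phi}\Big(\frac{Bz}X\Big)^r
\frac{\nu}{X-B}+\cO(N^{-1})\right).
\]
\item[(c)] Let $z=\beta+(C_\beta N)^{-2/3}\zeta$ with
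$C_\beta:=a(\beta-b)\sqrt{\beta-\bar\beta}\big/\big(2\beta(\beta-a)\big)$.
Uniformly for bounded $\zeta$,
\[
P_n(z)=2\sqrt\pi\,X(\beta)^r\Big(\frac{i\nu}{4(z-\beta)}\Big)^{1/4}\zeta^{1/4}
e^{\frac23\zeta^{3/2}}e^{Ntg(z)}\big(\Ai(\zeta)+\cO(N^{-1/3})\big).
\]
The root $C_\beta^{2/3}$ makes $\cB$ tangent to the negative $\zeta$-axis, powers
of $\zeta$ are cut along $\cB$, and the first fourth root is the leading term of
$\sqrt{X'}$. Conjugation gives the formula at $\bar\beta$.
\end{itemize}
\end{theorem}

\begin{theorem}[Post-critical]\label{thm-post}
Fix $t>t_c$, and consider the two expressions
\begin{equation}\label{post}
E(z)\big(1+\cO(e^{-\delta N})\big),\qquad
W(\beta)e^{Naz}\left(\frac{\gamma_1}{\sqrt{2\pi N}\,(\beta-z)}+\cO(N^{-3/2})\right).
\end{equation}
Locally uniformly, $P_n(z)$ equals the first in $\Ext(\cB)\cup\{\infty\}$, the
second in $\Int(\cB)$, and their sum near each point of $\cB\setminus\{\beta\}$.
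For $z=\beta+\gamma_1N^{-1/2}\zeta$, uniformly for bounded $\zeta$,
\begin{equation}\label{postlocal}
P_n(z)=W(\beta)e^{Naz}\big(\mathcal F(\zeta)+\cO(N^{-1/2})\big),\qquad
\mathcal F(\zeta):=\frac1{2\pi i}\int_{L-i\infty}^{L+i\infty}
\frac{e^{\sigma^2/2}}{\sigma-\zeta}\dd\sigma\quad(L>\Re\zeta).
\end{equation}
\end{theorem}

\begin{theorem}[Critical]\label{thm-crit}
Let $t-t_c=\cO(N^{-2/3})$. Let $q$ be the Hastings--McLeod solution of
$q''=sq+2q^3$, put $u:=q'^2-sq^2-q^4$, and consider
\begin{equation}\label{crit}
E(z)\left(1-\frac{\epsilon\,u(s)}{z-b_c}+\cO(N^{-2/3})\right),\qquad
W(b_c)e^{Naz}\left(\frac{\epsilon\,q(s)}{b_c-z}+\cO(N^{-2/3})\right).
\end{equation}
Locally uniformly, $P_n(z)$ equals the first in $\Ext(\cB)\cup\{\infty\}$, the
second in $\Int(\cB)$, and their sum near each point of $\cB\setminus\{b_c\}$.
\end{theorem}

\begin{remark}
These are Theorems 1.3--1.5 of \cite{BBLM}. Appendix \ref{app-dict} translates
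the notation and lists a few misprints in the arXiv version. The separate results
of \cite{BBLM} on the equilibrium measure, the norms and the zeros are neither
used nor reproved here.
\end{remark}

\paragraph{Outline of the proofs:}
Section \ref{sec-curve} constructs $\cB$, and Section \ref{sec-exact} collects
exact identities. Sections \ref{sec-pre}, \ref{sec-post} and \ref{sec-crit}
prove the three theorems in turn.

Two observations drive the pre-critical case. First, \eqref{inner} is equivalent
to an inner product with a positive weight on $\{0,1,2,\dots\}$. This confines the
coefficients of the differential equation of $P_n$ to a range in which their
recurrence is a contraction. Second, the equation need only be solved near $\cB$,
because the maximum principle both excludes the unwanted Airy solution and
supplies the normalization. Consequently the planar equilibrium problem, the
global sign of $\Re\phi$, lenses and parametrices play no role. In the other two
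cases $P_n$ is a sum of two nonsingular integrals over perturbed circles. The
interior term is their leading order, so the Schlesinger corrections of
\cite{BBLM} are not needed. Apart from classical analysis we quote one result,
the Tracy--Widom formula \cite{TW}, which identifies two constants as $q(s)$ and
$u(s)$.

Several ingredients have precedents. The contour orthogonality \eqref{contour} is
from \cite{BBLM}; we rederive it. A $2\times2$ differential system for this
potential, with a formal WKB analysis, appears in \cite{TBAZW}. The discrete
weight is the generalized Meixner weight, whose discrete Painlev\'e equations are
studied in \cite{BFV,SV}; we have not found its link to \eqref{inner} in the
literature. Fixed point arguments for positive solutions of such equations go
back to \cite{LQ}. Lemma \ref{lem-airy} is a variant of the Langer--Olver turning
point estimate \cite[Ch.~11]{O}. Proposition \ref{prop-WH} is the analogue for
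our weight of the canonical representation of Szeg\H o polynomials in
\cite[Theorem 1]{MMS}, and is closely related to \cite{GC,BO}.

\section{The curve $\cB$}\label{sec-curve}

\subsection{The pre-critical case}

\begin{lemma}\label{lem-arc}
For $0<t<t_c$ the arc $\cB$ exists and is unique. It is analytic, is symmetric
about $\R$, and meets $\R$ at a single point $z_0<0$. The function $e^{N\phi}$ is
single-valued near $\cB$, off $\cB$, and commutes with conjugation. The function
$\Psi$ is holomorphic and zero-free in $\C\setminus\cB$, commutes with
conjugation, and satisfies $\Psi\sim z^n$ at infinity.
\end{lemma}

\begin{proof}
Cut $R$ provisionally along a symmetric arc that crosses $\R$ once, at $p$. We
have $R(0)^2=A^2$ and $R(a)^2=(b-\mu)^2$. By \eqref{param},
$y=a-t/z+\cO(z^{-2})$ at infinity, and the residues of $y$ at $0$ and $a$ are
$t+c$ and $-c$ if $p<0$, and the opposite numbers if $p>a$. The integral of $y$
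around the cut is therefore $-4\pi it$ if $p<0$, and $0$ if $p>a$. By symmetry it
also equals $\pm4i\,\Im\phi(p)$. In the closed upper half plane minus $\{0,a\}$,
where $\int_\beta^zy$ defines $\phi$ up to sign, this gives
\begin{equation}\label{imphi}
|\Im\phi|=\pi t\ \text{ on }(-\infty,0),\qquad \Im\phi=0\ \text{ on }(a,\infty).
\end{equation}

The function $\phi^2$ is holomorphic in the upper half plane and has a triple
zero at $\beta$. So three arcs, parametrized by $\phi^2=-x^2$ with $x\ge0$
increasing, issue from $\beta$. They stay away from $0$ and $a$, where
$|\Re\phi|\to\infty$. Since $y$ has no other zero in the half plane, each arc
continues until it reaches $\R$ or tends to infinity. By \eqref{imphi} it cannot
reach $(a,\infty)$. On each of $(-\infty,0)$ and $(0,a)$ the function $y$ is real
and nonzero, so $\Re\phi$ vanishes at most once there. Hence there are at most
three possible ends. No two arcs merge or share an end, because $\phi^2$ is
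locally injective along them and at their real ends, and $\phi=az+\cO(\log z)$ is
injective high in the half plane. So exactly one arc ends on the negative axis.
This arc and its reflection form $\cB$.

With $\cB$ as the cut, the poles of $V'$ and $y$ cancel. Thus $g'$ is holomorphic
off $\cB$, and $g'=1/z+\cO(z^{-2})$. As $Nt=n-r$ is an integer, $e^{Ntg}$ and
$e^{N\phi}$ are single-valued. By \eqref{imphi}, $e^{N\phi}$ is real on $\R$ near
$z_0$. Finally, with $\widetilde X:=X-R$,
\begin{equation}\label{X}
X\widetilde X=Bz,\qquad (X-B)(\widetilde X-B)=-\nu^2,\qquad X'=\frac{X-B}R,
\qquad X(0)=A .
\end{equation}
So $X$ and $X'$ have no zeros off $\cB$. We normalize $\sqrt{X'}$ to be $1$ at
infinity.
\end{proof}

\subsection{The post-critical and critical cases}

For $t\geq t_c$ put $\cU:=\Re\Phi-\Phi(\beta)$.

\begin{lemma}\label{lem-loop}
For $t\ge t_c$ the curve $\cB$ exists and is unique. Given $z_*\ne\beta$, there
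are piecewise smooth Jordan curves $\Sigma_1,\Sigma_2$ that surround $[0,a]$,
avoid $z_*$, and have the following properties.
\begin{itemize}
\item[(i)] Apart from the point $\beta$, the curve $\Sigma_1$ lies inside $\cB$,
and $\cU<0$ on $\Sigma_1$ and between $\Sigma_1$ and $\cB$. Likewise $\Sigma_2$
lies outside $\cB$, and $\cU>0$ on $\Sigma_2$ and between $\Sigma_2$ and $\cB$.
\item[(ii)] If $t>t_c$, then $\beta\notin\Sigma_2$, and $\Sigma_1$ passes through
$\beta$ along a vertical segment. If $t=t_c$, then $\Sigma_1$ leaves $\beta$ along
two segments with directions $e^{\pm2\pi i/3}$, and $\Sigma_2$ along two segments
with directions $e^{\pm\pi i/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\beta b=t+c$, $(\beta-a)(b-a)=c$ and $\beta+b>2a$, we have
$a<\beta\le\sqrt{t+c}$ and $b-a\ge\sqrt c$. Now
\[
2\Re\Phi+a^2=\big(|z-a|^2-2c\log|z-a|\big)-\big(|z|^2-2(t+c)\log|z|\big).
\]
The first bracket increases with $|z-a|$ when $|z-a|\ge\sqrt c$. The second
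decreases with $|z|$ when $|z|\le\sqrt{t+c}$. Hence $\Re\Phi$ has a strict maximum
at $\beta$ on the circle $|z-a|=\beta-a$, and a strict minimum at $b$ on the
circle $|z|=b$. Also $\cU$ decreases on $(-\infty,0)$ and increases on $(0,a)$ and
on $[\beta,b]$, with $\cU(0)=-\infty$.

Consider the upper half of the region between the two circles. There $\cU$ is
harmonic and has no critical point. On the boundary it vanishes only at $\beta$
and at one negative point, and it changes sign at both. By the maximum principle
its zero set is a single arc joining these points. This arc and its reflection
form $\cB$. A second such curve would bound, together with $\cB$, a region free of
$0$ and $a$ on whose boundary $\cU=0$, which is impossible.

For $\Sigma_1$ take the boundary of the union of the disk $|z-a|\le\beta-a$ and a
thin neighborhood of $[0,a]$. For $\Sigma_2$ take $|z|=b$. Then (i) holds, by the
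maximum principle for the regions in between. Near $\beta$, the function
$\Phi-\Phi(\beta)$ is asymptotic to a positive multiple of $(z-\beta)^2$ if
$t>t_c$, and to a negative multiple of $(z-\beta)^3$ if $t=t_c$. So each end of a
circle at $\beta$ lies in the same curvilinear sector of $\{\cU\neq0\}$ as the
direction prescribed in (ii), and can be straightened over an arbitrarily short
length. The inequalities are strict, so a small perturbation avoids $z_*$.
\end{proof}

\section{Orthogonality on a lattice and on a contour}\label{sec-exact}

In this section $N>0$ is arbitrary. For a polynomial $P$ define $\widehat P$ by
\[
P(z)e^{-Na(z-a)}=\sum_{j\ge0}\widehat P(j)\frac{(-Na(z-a))^j}{j!}.
\]
If $P=(z-a)^k$, then $\widehat P(j)=(-Na)^{-k}j(j-1)\cdots(j-k+1)$. So
$\widehat P$ is a polynomial of the same degree as $P$, and $\widehat P(0)=P(a)$.
Put
\[
\omega_j:=e^{-Na^2}\frac{\Gamma(m+j+1)(Na^2)^j}{j!^2},\qquad
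\varphi(z):=\Big(1-\frac az\Big)^me^{-Naz},\qquad
\Lambda[F]:=\frac1{2\pi i}\oint F\varphi\dd z,
\]
the integral being taken over a large circle.

\begin{lemma}\label{lem-lattice}
For polynomials $P,S$ and integers $k\ge0$,
\begin{gather}
\langle P,S\rangle=\frac\pi{N^{m+1}}\sum_j\widehat P(j)\overline{\widehat S(j)}\,\omega_j,
\label{lattice}\\
\Lambda[Pz^{-k-1}]=\frac{N^{m+k+1}}{\pi\Gamma(m+k+1)}\langle P,(z-a)^k\rangle,
\label{contour}\\
\Lambda[P]=-\frac a{\Gamma(m)}\sum_j\frac{\widehat P(j)\omega_j}{j+1},\qquad
\Lambda\Big[\frac P{z-a}\Big]=\frac1{\Gamma(m)}\sum_j\frac{\widehat P(j)\omega_j}{j+m}.
\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Write $e^{-N|z|^2}=e^{-Na^2}|e^{-Na(z-a)}|^2e^{-N|z-a|^2}$ and integrate in polar
coordinates about $a$. This gives \eqref{lattice}. For integers $j,k\ge-1$, the
binomial series in $a/(z-a)$ gives
\[
\frac1{2\pi i}\oint(z-a)^j\Big(1-\frac az\Big)^m\frac{{\rm d}z}{z^{k+1}}
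=\frac{(-a)^{j-k}\,\Gamma(m+j+1)}{(j-k)!\,\Gamma(m+k+1)},
\]
which is zero if $j<k$. Termwise integration gives \eqref{contour} and
\eqref{second}.
\end{proof}

Thus $\widehat P_n$ is an orthogonal polynomial for the positive weight $\omega$,
and its leading coefficient has sign $(-1)^n$. Suppose that $p$ is any orthogonal
polynomial for a positive weight $\omega'$ on $\{0,1,\dots\}$ with infinite
support, normalized by the same sign rule. Its zeros are positive, so $p>0$ on
$(-\infty,0]$. By orthogonality,
\begin{equation}\label{sign}
p(-x)\sum_j\frac{p(j)\omega'_j}{j+x}=\sum_j\frac{p(j)^2\omega'_j}{j+x}>0
\qquad(x>0).
\end{equation}
In particular
\begin{equation}\label{signs}
P_n(a)>0,\qquad \Lambda[P_n]<0,\qquad \Lambda[P_n/(z-a)]>0 .
\end{equation}

\subsection{The differential system}

For $n\ge1$ define the positive numbers
\[
\tau_n:=\frac nN,\qquad Y_n:=\frac{a\Lambda[P_n]}{\Lambda[P_{n-1}]},\qquad
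b_n:=\frac{a\,h_n}{Y_nh_{n-1}} .
\]

\begin{prop}\label{prop-system}
For $n\ge2$ we have $(P_n',P_{n-1}')^T=M\,(P_n,P_{n-1})^T$, where
\begin{equation}\label{M}
M=N\begin{pmatrix}\dfrac{\tau_n-Y_n}{z-a}&\dfrac{Y_n(z-b_n)}{z-a}\\[3mm]
-\dfrac{a(z-b_{n-1})}{z(z-a)}&
a+\dfrac{\tau_{n-1}+c}z+\dfrac{Y_n-\tau_n-c}{z-a}\end{pmatrix}.
\end{equation}
Moreover
\begin{gather}
Y_n+Y_{n+1}=\tau_{n+1}+a^2+a(\tau_n+c)/b_n-ab_n,\label{dP1}\\
(\tau_n-Y_n)(\tau_n+c-Y_n)=Y_n(b_n-a)(b_{n-1}-a),\label{dP2}\\
0<Y_n<\tau_n.\label{box}
\end{gather}
\end{prop}

\begin{proof}
Let $n\geq1$. The polynomial $P_{n+1}-zP_n+(Y_n/a)zP_{n-1}$ has degree at most
$n$. It is annihilated by $\Lambda[\,\cdot\,z^{-k-1}]$ for $k=0$ by the definition
of $Y_n$, and for $0<k<n$ by \eqref{contour}. So it is a multiple of $P_n$, and
\eqref{contour} with $k=n$ gives the factor:
\begin{equation}\label{rec}
P_{n+1}=(z+A_n)P_n-(Y_n/a)zP_{n-1},\qquad A_n:=(\tau_n+c)/b_n .
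\end{equation}
The operator $\mathcal LP:=(z-a)(P'/N-aP)$ multiplies $\widehat P(j)$ by $j/N$, so
it is symmetric by \eqref{lattice}. It raises the degree by one. Hence, for some
constant $D_n$,
\begin{equation}\label{jacobi}
\mathcal LP_n=-aP_{n+1}+D_nP_n-Y_nb_nP_{n-1}.
\end{equation}
Eliminate $P_{n+1}$ by \eqref{rec}. Comparing the coefficients of $z^n$ gives
$D_n=a^2+aA_n+\tau_n-Y_n$, and we obtain
\begin{equation}\label{lower}
(z-a)P_n'/N=(\tau_n-Y_n)P_n+Y_n(z-b_n)P_{n-1}.
\end{equation}
This is the first row of \eqref{M}. By \eqref{second} and
$\sum\widehat P_n(j)\omega_j=0$, we have $\Lambda[\mathcal LP_n]=-\Lambda[P_n]/N$.
Applying $\Lambda$ to \eqref{jacobi} therefore gives $-1/N=-Y_{n+1}+D_n-ab_n$,
which is \eqref{dP1}. For the second row, take \eqref{lower} at index $n-1$,
eliminate $P_{n-2}$ by \eqref{rec}, and eliminate $Y_{n-1}$ by \eqref{dP1}. The
residue of $M$ at $a$ annihilates the nonzero vector $(P_n(a),P_{n-1}(a))^T$, so
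its determinant vanishes. This is \eqref{dP2}.

It remains to prove $Y_n<\tau_n$. Let $S:=P_n-P_n(a)P_{n-1}/P_{n-1}(a)$. Using its
value at $z=a$, we can rewrite \eqref{lower} as
\[
P_n'/N-Y_nP_{n-1}=(\tau_n-Y_n)\,S/(z-a).
\]
Apply $\Lambda$. Since $\varphi'/(N\varphi)=-a+c/(z-a)-c/z$ and
$\Lambda[P_n/z]=0$, integration by parts gives
\[
-c\,\Lambda[P_n/(z-a)]=(\tau_n-Y_n)\,\Lambda[S/(z-a)].
\]
The left side is negative by \eqref{signs}. As $\widehat S(0)=0$, the function
$-\widehat S(j)/j$ is a polynomial of degree $n-1$. It is orthogonal to all lower
degrees for the weight $j\omega_j$, and its leading coefficient has sign
$(-1)^{n-1}$. By \eqref{sign} and \eqref{second}, $\Lambda[S/(z-a)]<0$. Hence
$\tau_n-Y_n>0$.
\end{proof}

\subsection{Two Cauchy integrals}

Write $\cC_\Sigma F(z):=\frac1{2\pi i}\int_\Sigma\frac{F(w)}{w-z}\dd w$. Closed
curves are oriented counterclockwise.

\begin{prop}\label{prop-WH}
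Let $\Sigma_1$ surround $[0,a]$ and let $\Sigma_2$ surround $\Sigma_1$. There are
functions $I$ and $J$, with $I$ independent of $\Sigma_1$, such that
\begin{gather}
J=\cC_{\Sigma_1}[W(1-I)],\qquad I=\cC_{\Sigma_2}[J/W],\label{IJ}\\
P_n=E\,(1-I)\,\mathbf 1_{\Ext(\Sigma_1)}+e^{Naz}J\,\mathbf 1_{\Int(\Sigma_2)}
\quad\text{off }\Sigma_1\cup\Sigma_2.\label{rep}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{contour}, the Laurent series of $P_n\varphi$ in $|z|>a$ lacks the powers
$z^0,\dots,z^{n-1}$. Split it there and divide by $(1-a/z)^m$. The result is
\[
P_ne^{-Naz}=WG+H,
\]
where $G$ is entire, and $H$ is holomorphic off $[0,a]$ and vanishes at infinity.
Define $J:=\cC_{\Sigma_1}[WG]$ and $I:=\cC_{\Sigma_2}[H/W]$. Since
$WG=P_ne^{-Naz}-H$, Cauchy's formula gives $J=P_ne^{-Naz}$ inside $\Sigma_1$ and
$J=H$ outside. Since $H/W=(1-G)+(P_n/E-1)$, it gives $I=1-G$ inside $\Sigma_2$ and
$I=1-P_n/E$ outside. Both claims follow.
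\end{proof}

\section{The pre-critical case: $t<t_c$}\label{sec-pre}

\paragraph{The coefficients:}

\begin{lemma}\label{lem-coef}
We have $Y_n=aB+\cO(N^{-1})$, and $b_n$ and $b_{n-1}$ are $b+\cO(N^{-1})$.
\end{lemma}

\begin{proof}
For $Y\in[0,t]$ let $p(Y)$ be the positive solution of
\[
2Y=t+a^2+a(t+c)/p-ap .
\]
Then $p'<0$, and $p>a$ because the right side equals $2t+c$ at $p=a$. Let
$\Theta(Y)$ be the smaller root $Z$ of $(t-Z)(t+c-Z)=Z\,(p(Y)-a)^2$. The map
$\Theta:[0,t]\to(0,t)$ is smooth and increasing, so it has a fixed point.
Expanding both sides shows that, with $p=p(Y)$,
\[
4p^2\big[(t-Y)(t+c-Y)-Y(p-a)^2\big]
=(p-a)\big[a(p-b_c)^2+(t_c-t)(p-a)\big]\big(T(p)-t\big).
\]
The left side is $\Theta(Y)-Y$ times a positive factor. The first two factors on
the right are positive, since $t<t_c$. So $\Theta(Y)-Y$ has exactly one zero, and
it is simple. At this zero $p=b$, so $Y=aB$ by \eqref{param}. The quotient
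$(\Theta(Y)-aB)/(Y-aB)$ is thus continuous on $[0,t]$, nonnegative, never equal to
$1$, and less than $1$ at $Y=0$. Hence, for some $\theta<1$,
\[
|\Theta(Y)-aB|\le\theta\,|Y-aB|\qquad(0\le Y\le t).
\]

Let $|j-n|\le k\le\sqrt N$ with $k\geq1$. By \eqref{box}, replacing $Y_{j-1}$,
$Y_j$, $Y_{j+1}$ by their minima with $t$ changes them by $\cO(k/N)$. Let $\Delta$
be the convex hull of the three truncated values. By \eqref{dP1}, both $b_j$ and
$b_{j-1}$ are within $\cO(k/N)$ of $p(\Delta)$. By \eqref{box}, $Y_j$ is the
smaller root of \eqref{dP2}, so it is within $\cO(k/N)$ of $\Theta(\Delta)$.
Therefore $e_k:=\max_{|j-n|\le k}|Y_j-aB|$ satisfies
\[
e_k\le\theta\,e_{k+1}+Ck/N .
\]
The $e_k$ are bounded by \eqref{box}. Iteration gives
$e_1\le\frac CN\sum_k k\theta^{k-1}+C\theta^{\sqrt N}=\cO(N^{-1})$, and
\eqref{dP1} gives the claim for $b_n$ and $b_{n-1}$.
\end{proof}

\paragraph{The scalar equation:}
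Let $\cB^+$ be the part of $\cB$ from $\beta$ to $z_0$. Along it $\phi^2$ is
holomorphic and decreases from its triple zero. So there is a conformal map $f$
from a thin neighborhood $\mathcal N$ of $\cB^+$ onto a rectangle about a segment
of $(-\infty,0]$, with $f(\beta)=0$, $f\le0$ exactly on $\cB$, and
\[
\phi=\tfrac43f^{3/2}\qquad\text{(principal branch)}.
\]
The sign is correct because $y>0$, and hence $\Re\phi<0$, on the real axis to the
left of $z_0$. The $+$ side of $\cB$ is $\Im f<0$. On $\mathcal N\setminus\cB$
define $\chi$ by $\chi(\beta)=0$ and
\begin{equation}\label{chi}
e^{2\chi}=\frac{i\nu}{X-B}\Big(\frac{Bz}{X^2}\Big)^r,\qquad\text{so that}\qquad
\chi'=-\frac1{2R}\Big(r+1-\frac{rA}z\Big)
\end{equation}
by \eqref{X}.

\begin{lemma}\label{lem-ode}
Put $\mathcal W:=e^{NV}z^{r-1}(z-b_n)/(z-a)$ and $\psi:=P_n/\sqrt{\mathcal W}$.
Then $\psi''=\mathcal Q\psi$, where
\[
\mathcal Q=\tfrac14N^2y^2+Ny\chi'+\cO(1)\quad\text{uniformly in }\mathcal N .
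\]
\end{lemma}

\begin{proof}
We have $\tr M=NV'+(r-1)/z$, so $\mathcal W'/\mathcal W=\tr M+l$ with
$l:=M_{12}'/M_{12}$. Put $d:=(M_{11}-M_{22})/2$. Eliminating $P_{n-1}$ from the
system gives
\[
\mathcal Q=\mathcal D+M_{12}\,(d/M_{12})'+\tfrac14l^2-\tfrac12l',\qquad
\mathcal D:=d^2+M_{12}M_{21}=\tfrac14(\tr M)^2-\det M .
\]
The terms in $l$ are bounded. Put $k(z):=a(z-b)/(z(z-a))$, so that $y=kR$. By
Lemma \ref{lem-coef} and \eqref{param},
\[
d=-\tfrac12Nk\,(z+A)+d_1,\qquad M_{12}=NkBz+d_2,\qquad M_{21}=-Nk+d_3 .
\]
Here $d_1,d_3$ are combinations of $1/z$ and $1/(z-a)$, and $d_2$ is a combination
of $1$ and $1/(z-a)$, all with bounded coefficients. It follows that
$M_{12}(d/M_{12})'=NkA/(2z)+\cO(1)$, and that
\[
\mathcal D=\tfrac14N^2y^2+Nk\Big(\lambda_\infty+\frac{\lambda_0}z
+\frac{\lambda_a}{z-a}\Big)+(d_1^2+d_2d_3)
\]
for some constants $\lambda_\infty,\lambda_0,\lambda_a$. On the other hand,
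$\det M$ has at most simple poles at $0$ and, by \eqref{dP2}, at $a$. At infinity,
$\det M\sim Nan/z$. So the coefficients in $\mathcal D$ of $z^{-2}$ at $0$, of
$(z-a)^{-2}$ at $a$, and of $z^{-1}$ at infinity are exactly
\[
\tfrac14\big(N(t+c)+r-1\big)^2,\qquad\tfrac14N^2c^2,\qquad-\tfrac12Na(Nt+r+1).
\]
For $y^2/4$ they are $(t+c)^2/4$, $c^2/4$ and $-at/2$. Comparing, and using
$t+c=Ab$, we find $\lambda_0=(r-1)A/2$, $\lambda_a=0$ and
$\lambda_\infty=-(r+1)/2$, each up to $\cO(N^{-1})$. The term of order $N$ in
$\mathcal Q$ is therefore $-\frac12Nk\,(r+1-rA/z)=Ny\chi'$.
\end{proof}

\paragraph{The turning point:}
Let $\xi(v):=\frac23v^{3/2}$, and fix $L,\delta>0$. Define
\[
D^+:=\{v:\ \Im v\ge0,\ |\Re\xi|\le\delta,\ -L\le\Im\xi\le\delta\},
\]
where $0\le\arg\xi\le3\pi/2$. Let $D$ be the union of $D^+$ and its reflection in
$\R$, and let $D':=D\cap\{\Re\xi\le\delta/2\}$. We take $L$ slightly larger than
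$|\phi(z_0)|/2$ and $\delta$ small. Then $D\subset f(\mathcal N)$, and $D'$ is a
neighborhood of $f(\cB^+)$. Put
\[
\cE(v):=(1+N^{2/3}|v|)^{-1/4}e^{-N\Re\xi(v)},\qquad\|w\|:=\sup_D|w|/\cE .
\]

\begin{lemma}\label{lem-airy}
Let $w$ be holomorphic near $D$, with $w''=(N^2v+\cO(1))\,w$. For large $N$ there
is a constant $c_0$ such that
\[
|w(v)-c_0\Ai(N^{2/3}v)|\le CN^{-1}\|w\|\,\cE(v)\qquad(v\in D').
\]
\end{lemma}

The proof, by variation of constants, is in Appendix \ref{app-airy}.

Both $\chi$ and $\sqrt f$ change sign across $\cB$, and their quotient is bounded
at $\beta$. So
\[
f_N:=f+N^{-1}\chi/\sqrt f
\]
is holomorphic in $\mathcal N$. For large $N$ it maps a slightly smaller
neighborhood conformally over $D$. Since $y=2\sqrt f\,f'$, Lemma \ref{lem-ode}
says that $\mathcal Q=N^2f_Nf_N'^2+\cO(1)$. The Schwarzian derivative of $f_N$ is
bounded. Hence the function $w$ defined by $w(f_N)=\sqrt{f_N'}\,\psi$ satisfies
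the hypothesis of Lemma \ref{lem-airy}.

By \eqref{X} and \eqref{chi}, $\Psi^2e^{N\phi+2\chi}$ is a constant multiple of
$z^re^{NV}/R$. Also $\mathcal W/f_N'=\frac2a\sqrt f\,z^re^{NV}R^{-1}(1+\cO(N^{-1}))$.
After multiplying $w$ by a constant, we therefore have
\begin{equation}\label{link}
\frac{P_n}\Psi=2\sqrt\pi\,(N^{2/3}f)^{1/4}e^{N\phi/2+\chi}\,w(f_N)\,
\big(1+\cO(N^{-1})\big).
\end{equation}

\paragraph{The maximum principle:}
The function $\Re\xi$ is Lipschitz on $D$, and $f_N-f=\cO(N^{-1})$. So
\eqref{link} gives
\[
|P_n/\Psi|\le C\,(|w|/\cE)(f_N)\quad\text{on }f_N^{-1}(D),\qquad
(|w|/\cE)(f_N)\le C\,|P_n/\Psi|\quad\text{on }f_N^{-1}(D\setminus D'),
\]
the latter because $f$ is bounded away from $0$ there. By Lemma \ref{lem-arc},
$P_n/\Psi$ is holomorphic on $\widehat\C\setminus\cB$ and commutes with
conjugation. So its supremum equals its supremum over any neighborhood of $\cB^+$,
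in particular over $f_N^{-1}(D')$. Combining this with Lemma \ref{lem-airy},
\[
\|w\|\le C\sup_{D'}|w|/\cE\le C|c_0|+CN^{-1}\|w\| .
\]
Thus $\|w\|\le C|c_0|$ for large $N$. In a fixed neighborhood of $\cB^+$ we
conclude that
\begin{equation}\label{uniform}
\frac{P_n}\Psi=2\sqrt\pi\,c_0\,(N^{2/3}f)^{1/4}e^{N\phi/2+\chi}
\Big(\Ai(N^{2/3}f_N)+\cO\big(N^{-1}\cE(f_N)\big)\Big).
\end{equation}

\paragraph{Away from $\cB$:}
Recall from \cite[Ch.~11]{O} that, as $v\to\infty$,
\begin{equation}\label{Ai}
2\sqrt\pi\,v^{1/4}\Ai(v)=
\begin{cases}
e^{-\xi(v)}(1+\cO(v^{-3/2})),&|\arg v|\le\pi-\delta,\\
e^{-\xi(v)}(1+\cO(v^{-3/2}))\pm ie^{\xi(v)}(1+\cO(v^{-3/2})),
&\frac{2\pi}3\le\pm\arg v\le\frac{4\pi}3 .
\end{cases}
\end{equation}
Away from $\beta$ we have $N\xi(f_N)=N\phi/2+\chi+\cO(N^{-1})$. Take a symmetric
Jordan curve around $\cB$, as close to $\cB$ as we wish. On its upper half,
\eqref{uniform} and \eqref{Ai} give $P_n/\Psi=c_0(1+\cO(N^{-1}))$. Where the curve
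meets $\R$ the left side is real, so $\bar c_0=c_0(1+\cO(N^{-1}))$. By symmetry
the estimate then holds on the whole curve, and by the maximum principle it holds
outside the curve. At infinity $P_n/\Psi=1$. Hence $c_0=1+\cO(N^{-1})$, which
proves Theorem \ref{thm-pre}(a).

\paragraph{Near $\cB$, away from the endpoints:}
The second line of \eqref{Ai} turns \eqref{uniform} into
$P_n/\Psi=1\mp ie^{N\phi+2\chi}+\cO(N^{-1})$ on the $\pm$ side of $\cB^+$. By
\eqref{chi} this is (b). The lower half of $\cB$ follows by conjugation.

\paragraph{Near $\beta$:}
We have $y\sim2C_\beta(z-\beta)^{1/2}$, so $f'(\beta)=C_\beta^{2/3}$. For bounded
$\zeta$ it follows that $N^{2/3}f=\zeta(1+\cO(N^{-2/3}))$,
$N^{2/3}f_N=\zeta+\cO(N^{-1/3})$ and $\chi=\cO(N^{-1/3})$. By \eqref{X},
$X'^2=\frac{i\nu}{4(z-\beta)}(1+\cO(N^{-1/3}))$. Substituting in \eqref{uniform}
gives (c). \qed

\section{The post-critical case: $t>t_c$}\label{sec-post}

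By compactness it suffices to work near each point $z_*\in\widehat\C$. Let
$z_*\neq\beta$, and apply Proposition \ref{prop-WH} with the contours of Lemma
\ref{lem-loop}. We have $|W|\le C\,W(\beta)$ on $\Sigma_1$ and
$|W|\ge e^{\delta N}W(\beta)$ on $\Sigma_2$. So \eqref{IJ} gives
\[
|I(z)|\le Ce^{-\delta N}\sup_{\Sigma_1}|1-I|
\]
for $z$ bounded away from $\Sigma_2$. Taking $z\in\Sigma_1$ shows that the
supremum is bounded. Hence $I=\cO(e^{-\delta N})$. As $\Phi''(\beta)=\gamma_1^{-2}$,
Laplace's method on $\Sigma_1$ now gives, near $z_*$,
\[
J(z)=W(\beta)\left(\frac{\gamma_1}{\sqrt{2\pi N}\,(\beta-z)}+\cO(N^{-3/2})\right).
\]
The two terms of \eqref{rep} are thus the two expressions \eqref{post}. Both are
present when $z_*$ lies between $\Sigma_1$ and $\Sigma_2$. If such a point is not
on $\cB$, then $|W(z)/W(\beta)|$ is exponentially small (inside $\cB$) or
exponentially large (outside $\cB$) by Lemma \ref{lem-loop}(i). One term is then
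absorbed in the error of the other.

For \eqref{postlocal}, take $L>1+\sup|\zeta|$ and translate $\Sigma_1$ by
$L\gamma_1N^{-1/2}$. This leaves $I$ unchanged and puts $z$ inside $\Sigma_1$, so
that $P_n=e^{Naz}J$. On a short fixed piece of the vertical segment, Taylor's
formula gives
\[
W(\beta+\gamma_1N^{-1/2}\sigma)/W(\beta)=e^{\sigma^2/2}+\cO(N^{-1/2}e^{-|\sigma|}),
\qquad\Re\sigma=L .
\]
On the rest of $\Sigma_1$ the ratio $W/W(\beta)$ is exponentially small. Hence
$J=W(\beta)(\mathcal F(\zeta)+\cO(N^{-1/2}))$, and Theorem \ref{thm-post} is
proved. \qed

\section{The critical case: $t\sim t_c$}\label{sec-crit}

Let $\mathsf H$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(s+x+x')$, and
put $\Ai_s(x):=\Ai(s+x)$. The operator $\mathsf H^2$ is the Airy kernel operator
on $(s,\infty)$, translated to $(0,\infty)$. We use the following result of
\cite[Sections I, III and IV.B]{TW}: the function
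$p_*:=(1-\mathsf H^2)^{-1}\Ai_s$ satisfies
\begin{equation}\label{TW}
p_*(0)=q(s),\qquad\int_0^\infty\Ai_s\,p_*\dd x=\int_s^\infty q^2=u(s).
\end{equation}
(The last equality holds because $u'=-q^2$ and $u(+\infty)=0$.) The inverse is
bounded locally uniformly in $s$, because $\|\mathsf H\|<1$. Indeed, $\mathsf H$
is a compact self-adjoint compression of the unitary operator with the same kernel
on $L^2(\R)$. An eigenfunction with eigenvalue $\pm1$ would be mapped by the
latter to a nonzero entire function vanishing on $(-\infty,0)$.

\paragraph{Rescaling:}
Fix $z_*\neq b_c$ and take the contours of Lemma \ref{lem-loop} for $t=t_c$.
Translate $\Sigma_1$ by $-\epsilon$ and $\Sigma_2$ by $+\epsilon$. We work in the
variable $\sigma=(z-b_c)/\epsilon$, in which Cauchy integrals keep their form. The
contours are now at distance at least $1$ from each other. Their straight parts
lie on the wedges
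\[
L_1:=-1+e^{\pm2\pi i/3}[0,\infty),\qquad L_2:=1+e^{\pm\pi i/3}[0,\infty),
\]
oriented upward. Put $W_1:=W/W(b_c)$ and $W_0:=e^{s\sigma-\sigma^3/3}$. For
$t=t_c$ we have $\Phi'=-a(z-b_c)^2/(z(z-a))$. So Taylor's formula gives, for $z$
near $b_c$,
\begin{equation}\label{taylor}
\log W_1=s\sigma-\sigma^3/3+\cO\big(\epsilon(1+|\sigma|^4)\big).
\end{equation}
Choose the straight parts to be of small fixed length in $z$. Then
$W_1-W_0=\cO(\epsilon e^{-|\sigma|})$ on the straight part of $\Sigma_1$, and
$W_1^{-1}-W_0^{-1}=\cO(\epsilon e^{-|\sigma|})$ on that of $\Sigma_2$. By Lemma
\ref{lem-loop}(i), $W_1$ is $\cO(e^{-\delta N})$ on the rest of $\Sigma_1$, and so
is $W_1^{-1}$ on the rest of $\Sigma_2$.

\paragraph{Error analysis:}
Put $g_1:=W_1(1-I)$ on $\Sigma_1$ and $g_2:=J/W$ on $\Sigma_2$. Then \eqref{IJ}
reads
\[
g_1=W_1(1-\cC_{\Sigma_2}g_2),\qquad g_2=W_1^{-1}\,\cC_{\Sigma_1}g_1 .
\]
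Let $K:=1+\|g_1\|_{L^1}+\|g_2\|_{L^1}$, with respect to $|{\rm d}\sigma|$. Then
$|g_1|\le CK|W_1|$ and $|g_2|\le CK|W_1|^{-1}$. Let $\tilde g_j$ be $g_j$ on the
straight part of $\Sigma_j$, extended by zero to $L_j$. The estimates above give
\begin{equation}\label{limit}
\tilde g_1=W_0(1-\cC_{L_2}\tilde g_2)+\cO(\epsilon K),\qquad
\tilde g_2=W_0^{-1}\,\cC_{L_1}\tilde g_1+\cO(\epsilon K),
\end{equation}
in $L^1(L_1)$ and $L^1(L_2)$ respectively. For $x\ge0$ define
\[
p_1(x):=\frac1{2\pi i}\int_{L_1}\tilde g_1e^{x\sigma}\dd\sigma,\qquad
p_2(x):=\frac1{2\pi i}\int_{L_2}\tilde g_2e^{-x\sigma}\dd\sigma .
\]
Since $\Re\sigma\le-1$ on $L_1$ and $\Re\sigma\ge1$ on $L_2$,
\begin{equation}\label{laplace}
\cC_{L_2}\tilde g_2=\int_0^\infty p_2(x)e^{x\sigma}\dd x\ \text{ on }L_1,\qquad
\cC_{L_1}\tilde g_1=-\int_0^\infty p_1(x)e^{-x\sigma}\dd x\ \text{ on }L_2 .
\end{equation}
By Airy's integral, the same transforms of $W_0$ on $L_1$ and of $W_0^{-1}$ on
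$L_2$ both equal $\Ai_s$. So \eqref{limit} becomes
\begin{equation}\label{hankel}
p_1+\mathsf Hp_2=\Ai_s+\cO(\epsilon Ke^{-x}),\qquad
p_2+\mathsf Hp_1=\cO(\epsilon Ke^{-x}).
\end{equation}
Therefore $p_1=p_*+\cO(\epsilon K)$ and $p_2=-\mathsf Hp_*+\cO(\epsilon K)$ in
$L^2$. Returning through \eqref{laplace} and \eqref{limit}, we get
$K\le C+C\epsilon K$, so $K$ is bounded. Evaluating \eqref{hankel} at $x=0$ and
using \eqref{TW},
\[
p_1(0)=q(s)+\cO(\epsilon),\qquad p_2(0)=-u(s)+\cO(\epsilon).
\]

\paragraph{The asymptotics of $P_n$:}
As $K$ is bounded, so are $\int|\sigma g_j|\,|{\rm d}\sigma|$. For $z$ near $z_*$
we may therefore expand the kernel $\epsilon/(b_c+\epsilon\sigma-z)$, and obtain
\[
\frac{J(z)}{W(b_c)}=\frac{\epsilon\,p_1(0)}{b_c-z}+\cO(\epsilon^2),\qquad
I(z)=\frac{\epsilon\,p_2(0)}{b_c-z}+\cO(\epsilon^2).
\]
So the two terms of \eqref{rep} are the two expressions \eqref{crit}. Off $\cB$,
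one of them is absent or exponentially negligible, as in Section \ref{sec-post}.
This proves Theorem \ref{thm-crit}. \qed

\appendix

\section{Proof of Lemma \ref{lem-airy}}\label{app-airy}

We work on $D^+$ first. Put $\varrho(v):=(1+N^{2/3}|v|)^{-1/4}$. The equation
$w''=N^2vw$ has the solutions $w_0:=\Ai(N^{2/3}v)$ and
$w_1:=\Ai(e^{-2\pi i/3}N^{2/3}v)$. Their Wronskian is a nonzero constant times
$N^{2/3}$. By \eqref{Ai},
\[
|w_0|\le C\varrho\,e^{-N\Re\xi},\qquad|w_1|\le C\varrho\,e^{N\Re\xi}.
\]
Let $v_0>0$ be the point where $\xi=\delta$. Join $v_0$ to $v\in D^+$ by the path
that, in the $\xi$-plane, runs along the real axis to $\Re\xi(v)$ and then
vertically. This path lies in $D^+$, and $\Re\xi$ does not increase along it.
Moreover
\[
\int\varrho^2|{\rm d}v|\le CN^{-1/3}\int|\xi|^{-2/3}|{\rm d}\xi|\le CN^{-1/3}.
\]
Variation of constants from $v_0$ gives numbers $c_0,c_1$ such that
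\begin{align*}
|w(v)-c_0w_0(v)-c_1w_1(v)|
&\le CN^{-2/3}\int_{v_0}^v\varrho(v)\varrho(v')\,
e^{N\Re(\xi(v')-\xi(v))}|w(v')|\,|{\rm d}v'|\\
&\le CN^{-1}\|w\|\,\cE(v).
\end{align*}
At $v=0$ this yields $|c_0|\le|c_1|+C\|w\|$. At $v=v_0$ we have
$|w_1|\ge e^{2N\delta}\cE/C$, so it yields $|c_1|\le Ce^{-2N\delta}(\|w\|+|c_0|)$.
Hence $|c_1|\le Ce^{-2N\delta}\|w\|$. On $D'\cap D^+$ it follows that
$|c_1w_1|\le Ce^{-N\delta}\|w\|\cE$, which proves the estimate there. The lower
half of $D$ is treated by reflection. The two constants $c_0$ differ by
$\cO(N^{-1}\|w\|)$, as one sees at $v=0$. \qed

\section{Comparison with the original notation}\label{app-dict}

For $t<t_c$, the parameters of \cite{BBLM} are $\alpha=\sqrt{\mu/a}$,
$\rho=\alpha b$ and $\kappa=\alpha(A-B)$. Indeed, \eqref{param} gives
$2a\mu^3-(a^2+4c+2t)\mu^2+t^2=0$, which is their cubic for $\alpha^2$, as well as
their formulas for $\rho$ and $\kappa$. Then $X=\rho F$, $B=\alpha\rho$,
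$\nu=\sqrt{\kappa\rho}$ and $X(\beta)=\rho v_\beta$.

For $t>t_c$ we have $t\ell=\Phi(\beta)$, so $W(\beta)=\beta^re^{Nt\ell}$. The
function $\phi$ of \cite{BBLM} is $\Phi-\Phi(\beta)$ inside $\cB$ and its negative
outside. Moving the line of integration to $i\R$ gives their formula for
$\mathcal F$.

In the critical case $\epsilon=\gamma_c/(2N^{1/3})$, and $s$ is the same as there.
They use the $t$-dependent saddle $\beta=b_c+\cO(N^{-1/3})$, with $\Im\beta\ge0$,
and the level curve through it, which tends to our $\cB$. By \eqref{taylor},
$W(b_c)=b_c^r\,e^{Nt\ell+\frac23|s|\sqrt s}(1+\cO(N^{-1/3}))$ with
$t\ell=\Phi(\beta)$.

The two-term formulas are stated in \cite{BBLM} on lenses along $\cB$ in which
$\Re\phi<0$. Away from $\cB$ the extra term is exponentially small in a lens, so
our statements cover the lenses.

Four details of the arXiv version of \cite{BBLM} need correction.
\begin{itemize}
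\item The point $b$ is $\rho/\alpha$, not $\alpha/\rho$.
\item The constant in the Airy formula is $2\sqrt\pi$, not $\sqrt\pi$. This is
required for it to match part (a) as $\zeta\to\infty$.
\item In the two-term formulas for $t>t_c$ and $t\sim t_c$, the interior term must
carry the same sign as in the formula for $\Int(\cB)$.
\item For $s<0$, the constant $t\ell$ must be $\Phi(\beta)$ rather than its real
part, since $P_n$ is real on $\R$.
\end{itemize}

\end{document}
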